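\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y_\Gamma}
\newcommand{\bk}{\mathbf k}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Sharp Rates of Equidistribution for Horospheres]{Sharp Rates of Equidistribution for Expanding Translates of Horospheres in $\Gamma\backslash G$}
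\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a discrete subgroup of a semisimple Lie group $G$. We show that smooth averages over expanding horospheres in $\Gamma\backslash G$ decay as fast as matrix coefficients, with no loss and uniformly over a closed Weyl chamber. For sharp cut-offs this is false, and on finite-volume quotients we find the exponent that replaces it. As an application we prove a bound for boxes in closed horospheres that was anticipated by S\"odergren.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $G$ be a connected semisimple Lie group with finite center, $\Gamma$ a discrete subgroup, and $X=\Gamma\backslash G$. Fix a non-zero $Y\in\fg$ such that $\ad Y$ is diagonalizable over $\RR$, and put $a_t=\exp(-tY)$. Let $\fn$ be the sum of the eigenspaces of $\ad Y$ with positive eigenvalue, let $N=\exp\fn$, and let $\alpha$ be the smallest positive eigenvalue. We study the integrals
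\begin{equation}\label{avg}
\int_N\chi(u)f(xua_t)\,du\qquad(x\in X,\ t\to+\infty).
\end{equation}
If $X$ has volume one and $a_t$ is mixing, they converge to $\int_N\chi\int_Xf$ for all $\chi\in L^1(N)$ and $f\in C_c(X)$; see \cite[Proposition 2.2.1]{KM}. Margulis' thickening argument makes this effective, but it recovers only a fraction of the exponent of mixing \cite[Proposition 2.4.8]{KM}.

The full exponent was first reached in rank one. We mention Sarnak \cite{Sarnak}, Burger \cite{Burger}, Flaminio and Forni \cite{FF} and Str\"ombergsson \cite{Strom} for $\SL(2,\RR)$, Edwards \cite{EdC} for $\SL(2,\mathbb C)$, and S\"odergren \cite{Sod} for closed horospheres in hyperbolic manifolds. More recent work in rank one includes \cite{DS,Lutsko}. For general $G$, the strongest results we know of are due to Edwards \cite{Ed}. Let $\Gamma$ be a lattice satisfying Langlands' assumptions, and let $f$ lie in a subrepresentation of $L^2(X)$ whose matrix coefficients decay at the exponential rate $\eta$. Then \cite[Theorem 1]{Ed} bounds \eqref{avg} by a constant times
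\begin{equation}\label{edw}
\|\chi\|_{W^{m_2,\infty}}\|f\|_{\cS^{m_1}}\,\cY(x)^2\,(1+t^W)e^{-\eta t},
\end{equation}
where $\cY$ is the invariant height function and $W$ is the order of a differential equation used in the proof. There is also a version that is uniform over a closed Weyl chamber \cite[Theorem 2]{Ed}. It loses a factor $1-c\epsilon$ in the exponent, and the number of derivatives it needs grows like $1/\epsilon$.

Less is known when $\chi$ is an indicator function. Edwards leaves open whether the rate $\eta$ can be reached in that case, and remarks that his method does not seem able to pass $\alpha$. For boxes in closed horospheres of hyperbolic $(n+1)$-manifolds, where $\alpha=1$, S\"odergren proves the exponent $\eta/n$. He announces the exponent $\eta$ for $n=2$, and expresses the hope that $\min(1,\eta)$ can be obtained in all dimensions \cite[Section 1]{Sod}.

\subsection{Main Results}
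Let $\rho$ be the right regular representation on $L^2(X)$, and let $V$ be a closed invariant subspace. We write $\|\cdot\|_{\cS^m}$ for the $L^2$ Sobolev norm of order $m$, and $\cS^m(V)$ for the completion of the space $V^\infty$ of smooth vectors in this norm. The height function $\cY\geq1$ is that of \cite{Ed}; it is recalled in Section \ref{heightsec}. If $\Gamma$ is a lattice, we give $X$ volume one and write $L^2(X)_0$ for the functions of mean zero.

Fix an integer $m\geq0$ and a bounded open set $B_0\subset N$. Put $m_1=2m+\dim G+1$ and
\[
\Phi(g)=\sup\big\{|\langle\rho(g)f_1,f_2\rangle|\,:\,f_i\in V^\infty,\ \|f_i\|_{\cS^m}\leq1\big\}.
\]
Let $P=NAM$ be the parabolic subgroup for which $Y$ lies in the positive Weyl chamber $\fa^+$. Every proper parabolic subgroup arises in this way.

\begin{thm}\label{thm1}
For all $H\in\overline{\fa^+}$, $f\in\cS^{m_1}(V)$, $\chi\in W_0^{m,2}(B_0)$ and $x\in X$,
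\[
\left|\int_N\chi(u)f\big(xu\exp(-H)\big)\,du\right|\leq C\,\|\chi\|_{W^{m,2}}\|f\|_{\cS^{m_1}}\,\cY(x)\,\Phi\big(\exp(-H)\big).
\]
Once Haar measures and norms are fixed, $C$ depends only on $G$, $P$, $m$ and $B_0$.
\end{thm}

\begin{remark}
By \cite[Lemma 4]{Ed}, the hypotheses on matrix coefficients in Theorems 1 and 2 of \cite{Ed} give the same bounds for $\Phi$, with $m$ depending only on $G$. Theorem \ref{thm1} therefore strengthens both results. It allows $\epsilon=0$, it adds no polynomial factor, its constant and Sobolev orders do not deteriorate near the walls, and it replaces $\cY^2$ by $\cY$. It also applies in infinite volume. Its optimality is discussed in Section \ref{conversesec}.
\end{remark}

We next lower the regularity of $\chi$.

\begin{defn}\label{ratedef}
We call $\eta>0$ a \emph{rate for $V$} if, for some $m$ and some $\ell\geq0$, we have $\Phi(a_t)\ll(1+t)^\ell e^{-\eta t}$ for $t\geq0$. In that case we fix such $m$ and $\ell$, and for $s>0$ we put
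\[
R_s(t)=\begin{cases}(1+t)^{\ell}e^{-\eta t}&\text{if }s>\eta,\\ (1+t)^{\ell+1}e^{-\eta t}&\text{if }s=\eta,\\ e^{-st}&\text{if }s<\eta.\end{cases}
\]
\end{defn}

We identify $N$ with $\fn\cong\RR^d$ by the exponential map and a basis of root vectors. For real $k>0$, let $H^k$ be the usual Sobolev space on $\RR^d$.

\begin{thm}\label{thm2}
Let $\eta$ be a rate for $V$, and let $k>0$. For all $t\geq0$, $f\in\cS^{m_1}(V)$, $x\in X$, and all $\chi\in H^k$ vanishing outside $B_0$,
\[
\left|\int_N\chi(u)f(xua_t)\,du\right|\ll\|\chi\|_{H^k}\|f\|_{\cS^{m_1}}\,\cY(x)\,R_{k\alpha}(t).
\]
\end{thm}

Thus $\eta/\alpha$ derivatives in $L^2$ suffice for the full exponent. For $\eta\geq\alpha$, the proof of \eqref{edw} uses $\lfloor2\eta/\alpha\rfloor$ derivatives in $L^\infty$.

The indicator function of a ball lies in $H^k$ only for $k<\frac12$, so for it Theorem \ref{thm2} stops short of $\alpha/2$. To go further we need two definitions. Let $D\subset N$ be the open unit ball and put $D_t=a_tDa_t^{-1}$.

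\begin{defn}
For a Borel set $B\subset B_0$, let $\partial_tB$ be the set of $u\in N$ such that $uD_t$ meets both $B$ and $N\setminus B$. Given $s>0$ and $L\geq1$, we call $B$ \emph{$(s,L)$-regular} if $\partial_tB$ has measure at most $Le^{-st}$ for all $t\geq0$.
\end{defn}

A domain with Lipschitz boundary is $(\alpha,L)$-regular for some $L$; see Section \ref{strucsec}. Now fix a maximal compact subgroup $K$ of $G$.

\begin{defn}
The \emph{essential rate} $\eta_\infty\in[0,\infty]$ is the supremum of the $\sigma\geq0$ with the following property. For each bi-$K$-invariant $\omega\in C_c^\infty(G)$, the distance from $\rho(\omega)\rho(a_t)\rho(\omega)$ to the compact operators on $L^2(X)$ is $O_\omega(e^{-\sigma t})$ as $t\to\infty$.
\end{defn}

If $X$ is compact, then $\eta_\infty=\infty$. For any lattice, $\eta_\infty$ is at least as large as every rate for $L^2(X)_0$ (Lemma \ref{esslem}).

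\begin{thm}\label{thm3}
Let $\eta$ be a rate for $V$. The following bounds hold for all $(s,L)$-regular sets $B$, all $f\in\cS^{m_1}(V)$ and all $x\in X$.
\begin{enumerate}[i)]
\item Let $0<\sigma\leq s$, and suppose that $\sigma\leq s/2$ or $\sigma<\eta_\infty$. Then for $t\geq0$,
\[
\left|\int_Bf(xua_t)\,du\right|\ll L\,\|f\|_{\cS^{m_1}}\,\cY(x)\,R_\sigma(t).
\]
\item Let $0<\sigma<\eta_\infty$, and put $t_x=\sigma^{-1}\log\cY(x)$. Then for $t\geq t_x$,
\[
\left|\int_Bf(xua_t)\,du\right|\ll L\,\|f\|_{\cS^{m_1}}\,R_{\min(s,\sigma)}(t-t_x).
\]
\end{enumerate}
\end{thm}

In particular, Lipschitz domains equidistribute with exponent $\min(\eta,\alpha)$ for every lattice, up to an $\epsilon$ in one borderline case.

\begin{cor}\label{corlip}
Let $\Gamma$ be a lattice, $\eta$ a rate for $L^2(X)_0$, and $B\subset N$ a bounded Lipschitz domain. For all $t\geq0$, $x\in X$ and $f\in\cS^{m_1}(L^2(X))$,
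\[
\left|\frac1{|B|}\int_Bf(xua_t)\,du-\int_Xf\right|\ll\|f\|_{\cS^{m_1}}\,\cY(x)\times
\begin{cases}e^{-\alpha t}&\text{if }\eta>\alpha,\\ e^{-(\eta-\epsilon)t}&\text{if }\eta\leq\alpha,\end{cases}
\]
for any fixed $\epsilon>0$. In the second case $e^{\epsilon t}$ may be replaced by $(1+t)^{\ell+1}$, except possibly when $\alpha/2<\eta=\eta_\infty$.
\end{cor}

Part ii) of Theorem \ref{thm3} gives the bound hoped for in \cite{Sod}, including its uniformity in the box. Let $\Gamma<\SO(n+1,1)^\circ$ be a lattice acting on $\HH^{n+1}=\{(u,y):u\in\RR^n,\ y>0\}$ with a cusp at infinity, and fix a basis $w_1,\ldots,w_n$ of its lattice of translations. If the Laplacian on $\Gamma\backslash\HH^{n+1}$ has eigenvalues in $(0,n^2/4)$, write the smallest of them as $\eta(n-\eta)$ with $\eta<n/2$. Otherwise put $\eta=n/2$.

\begin{cor}\label{corsod}
Let $f\in C_c^\infty(\Gamma\backslash\HH^{n+1})$ and $\epsilon>0$. Let $B=\{\sum u_iw_i:\gamma_i\leq u_i\leq\gamma_i+\delta_i\}$, where $\gamma_i\in\RR$ and $\sqrt y\leq\delta_i\leq1$, and put $\delta=\min_i\delta_i$. Then, uniformly in $y$ and $B$,
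\[
\frac1{|B|}\int_Bf(u,y)\,du=\int_Xf+O\Big(y^{-\epsilon}\big(y/\delta^2\big)^{\min(1,\eta)}\Big).
\]
\end{cor}

Our last theorem shows that the barrier at $\alpha$ is real. Its first part shows that the rate in \eqref{edw} can fail even for the indicator function of a round ball.

\begin{thm}\label{thm4}
\begin{enumerate}[i)]
\item Let $G=\SO(n+1,1)^\circ$ with $n\geq3$, and normalize $Y$ so that $\alpha=1$. There are a cocompact lattice $\Gamma$, a subrepresentation $V\subset L^2(X)_0$ with rate $n/2$, a function $f\in V^\infty$ and a constant $c\neq0$ such that
\[
\int_Df(\Gamma ua_t)\,du\sim ce^{-t}\qquad(t\to\infty).
\]
\end{enumerate}
Now let $G$ be arbitrary, let $\Gamma$ be a lattice for which $a_t$ is mixing, and fix $x\in X$ and a continuous function $f\neq0$ on $X$.
\begin{enumerate}[i)]\setcounter{enumi}{1}
\item For $0<s\leq\alpha$ there are $L$ and $B_0$ such that, for every large $t$, some $(s,L)$-regular set $B$ satisfies $|\int_Bf(xua_t)\,du|\gg e^{-st}$.
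\item Suppose that $\ad Y$ is scalar on $\fn$ and that $d\geq2$. For $k>0$ and every large $t$, some non-zero $\chi\in C_c^\infty(D)$ makes \eqref{avg} of size $\gg e^{-k\alpha t}\|\chi\|_{H^k}$. For every integer $k\geq1$ there is a domain $B$ with $C^k$ boundary, arbitrarily $C^k$-close to $D$, such that $\int_Bf(xua_t)\,du$ is not $O(t^{-1}e^{-k\alpha t})$.
\end{enumerate}
\end{thm}

\begin{remark}
Take $G=\SL(2p,\RR)$ with $p\geq2$, and $Y=\frac12\operatorname{diag}(I_p,-I_p)$. Then $\alpha=1$, and by \cite[Theorem 1.1]{Oh} the number $p/2$ is a rate for $L^2(X)_0$, for every lattice. For $p\geq3$ the best exponent valid for all Lipschitz domains is therefore exactly $1$, while the exponent for smooth weights is at least $p/2$.
\end{remark}

\begin{remark}
Two questions are not settled here. We do not know whether the $\epsilon$ in the borderline case of Corollary \ref{corlip} is needed; for $\SL(2,\mathbb C)$ and piecewise smooth boundaries it is not \cite{EdC}. Also, parts ii) and iii) of Theorem \ref{thm4} concern classes of sets. They do not exclude a better exponent for Lipschitz domains when $\ad Y$ is not scalar on $\fn$, or for domains with $C^\infty$ boundary when $V=L^2(X)_0$.
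\end{remark}

\subsection{Outline of Article}
Section \ref{prelim} fixes notation. In Section \ref{formulas} we thicken the horosphere with a parametrix instead of an approximate identity. This writes \eqref{avg} exactly as a finite sum of matrix coefficients. The use of parametrices to factorize smooth vectors is classical (cf.\ \cite{DM}), and the principle that integrals along leaves and correlations obey the same spectral bounds is familiar from anisotropic Banach spaces \cite{GL}. We need neither a decomposition into irreducible representations nor reduction theory.

Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{smoothsec}. For the latter we split $\chi$ according to scale, and thicken each piece at the moment when the flow has expanded it to unit size. Decompositions of a cut-off into scales are used for horocycle flows in \cite{AB}. The competition between a spectral term and a boundary term is also known for self-similar tilings \cite{BS,ST}.

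In Section \ref{sharpsec} we treat indicator functions. The difficulty is that the boundary of $B$ might travel far into a cusp. We control this by a contraction inequality in the spirit of Eskin, Margulis and Mozes \cite{EMM}, which we derive for $L^2$ norms of densities from positivity and the essential rate. Section \ref{lowersec} contains the lower bounds.

\section{Preliminaries}\label{prelim}

Implied constants may depend on $G$, $\Gamma$, $Y$, $m$, $B_0$, the bound in Definition \ref{ratedef}, and the exponents $k,s,\sigma,\epsilon$. In Theorems \ref{thm1}--\ref{thm3} they do not depend on $x$, $t$, $f$, $\chi$, $B$ or $L$. In Sections \ref{heightsec} and \ref{formulas} they do not depend on $\Gamma$ or $V$ either.

\subsection{Structure Theory and Measures}\label{strucsec}
Let $Q=MAN^-$ be the parabolic subgroup opposite to $P$, so that $\fg=\fn\oplus\fq$. Multiplication $N\times Q\to G$ is a diffeomorphism onto an open set of full measure. On this set $dg=du\,dq$, where $du$ is Lebesgue measure on $N\cong\RR^d$, which is a bi-invariant Haar measure, and $dq$ is a right Haar measure on $Q$ \cite[Chapter VIII]{Knapp}. We write $|E|$ for the measure of a subset $E$ of $N$ or $Q$.

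Put $A^-=\exp(-\overline{\fa^+})$. The operators $\Ad_a|_\fn$ and $\Ad_{a^{-1}}|_\fq$ are bounded uniformly for $a\in A^-$. Fix a compact neighbourhood $\Omega$ of $e$ in $Q$. There is then a compact set $\Omega'\subset Q$ such that
\begin{equation}\label{omega}
a^{-1}\Omega a\subset\Omega'\qquad\forall a\in A^-.
\end{equation}
Let $X_1,\ldots,X_d$ be our basis of root vectors of $\fn$. For a multi-index $\bk=(k_1,\ldots,k_l)$ of length $|\bk|=l$, we let $X_\bk=X_{k_1}\cdots X_{k_l}$ act on $N$ as a left-invariant differential operator. The norm $\|\chi\|_{W^{m,2}}$ is $\sum_{|\bk|\leq m}\|X_\bk\chi\|_2$, and $W^{m,2}_0(B_0)$ is the closure of $C_c^\infty(B_0)$ in it.

Let $h$ be the trace of $\ad Y$ on $\fn$. The sets $D_t$ are open, connected and symmetric, they decrease in $t$, and $|D_t|=e^{-ht}|D|$. Since $DD$ is bounded, there is $c_0>0$ such that $D_tD_t\subset D_{t-c_0}$ for all $t\in\RR$. It follows that the sets $\partial_tB$ and $BD_t$ decrease in $t$, and that
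\begin{equation}\label{nest}
(\partial_tB)D_t\subset\partial_{t-c_0}B,\qquad (BD_t)D_t\subset BD_{t-c_0}.
\end{equation}
For $u$ in a bounded set and $t\geq0$, the connected set $uD_t$ has Euclidean diameter $O(e^{-\alpha t})$. Hence $\partial_tB$ lies within distance $O(e^{-\alpha t})$ of the boundary of $B$. This shows that a bounded Lipschitz domain is $(\alpha,L)$-regular for some $L$.

\subsection{The Invariant Height Function}\label{heightsec}
Fix a compact symmetric neighbourhood $\cB$ of $e$ in $G$. Following \cite[Section 4.2]{Ed}, we let $\cY(x)$ be the least number such that
\[
\int_\cB|F(xg)|^2\,dg\leq\cY(x)^2\|F\|_2^2\qquad\forall F\in L^2(X).
\]
Taking $F$ supported in $x\cB$ shows that $\cY(x)\geq1$. A bounded set $C\subset G$ is covered by finitely many right translates of $\cB$, and $\rho$ is unitary, so
\begin{equation}\label{height}
\int_C|F(xg)|^2\,dg\ll_C\cY(x)^2\|F\|_2^2.
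\end{equation}
In particular, $\cY$ is locally bounded.

\begin{lem}\label{L2lem}
For all $b\in A^-$, $x\in X$ and $F\in L^2(X)$,
\[
\int_{B_0}\int_\Omega|F(xubq)|^2\,dq\,du\ll\cY(x)^2\|F\|_2^2.
\]
Moreover, $\cY(xa_r)\ll e^{hr/2}\cY(x)$ for $r\geq0$.
\end{lem}

\begin{proof}
Put $\Omega''=\Omega'^{-1}\Omega$. For $p\in\Omega$ we substitute $q=(b^{-1}pb)q'$. By \eqref{omega} this changes the measure by a bounded factor, and so
\[
\int_\Omega|F(xubq)|^2\,dq\ll\int_{\Omega''}|F(xupbq')|^2\,dq'.
\]
Integrating over $p\in\Omega$ and $u\in B_0$ bounds the integral in the lemma by a constant times
\[
\int_{\Omega''}\int_{B_0\Omega}\big|\big(\rho(bq')F\big)(xg)\big|^2\,dg\,dq'.
\]
The first claim now follows from \eqref{height}. Using it with $D$ in place of $B_0$, we get
\[
\int_{D\Omega}|F(xa_rg)|^2\,dg=e^{hr}\int_{D_r}\int_\Omega|F(xua_rq)|^2\,dq\,du\ll e^{hr}\cY(x)^2\|F\|_2^2.
\]
Finitely many right translates of $D\Omega$ cover $\cB$, which gives the second claim.
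\end{proof}

\subsection{Decay of Matrix Coefficients}\label{decaysec}
The square of $\|f\|_{\cS^m}$ is the sum of $\|Uf\|_2^2$ over the monomials $U$ of degree at most $m$ in a fixed basis of $\fg$. Since $m_1>\frac12\dim G$, convergence in $\cS^{m_1}$ implies locally uniform convergence. It therefore suffices to prove our upper bounds for $f\in V^\infty$.

The orthogonal projection onto $V$ commutes with $\rho$, so it does not increase Sobolev norms. Hence, for $f\in V^\infty$ and $\Psi\in C_c^\infty(X)$,
\begin{equation}\label{coeff}
\left|\int_Xf(ya)\Psi(y)\,dy\right|\leq\Phi(a)\|f\|_{\cS^m}\|\Psi\|_{\cS^m}.
\end{equation}
By approximation this holds for all $\Psi\in C_c^m(X)$.

\begin{lem}\label{esslem}
\begin{enumerate}[i)]
\item If $X$ is compact, then $\eta_\infty=\infty$.
\item If $\Gamma$ is a lattice and $\eta$ is a rate for $L^2(X)_0$, then $\eta_\infty\geq\eta$.
\end{enumerate}
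\end{lem}

\begin{proof}
In case i), $\rho(\omega)$ is a Hilbert--Schmidt operator. In case ii), both $\rho(\omega)$ and its adjoint are bounded from $L^2(X)_0$ to $\cS^m(L^2(X)_0)$. So $\rho(\omega)\rho(a_t)\rho(\omega)$ has norm $O_\omega((1+t)^\ell e^{-\eta t})$ on $L^2(X)_0$, which has codimension one.
\end{proof}

We also need some standard facts about lattices in $G=\SO(n+1,1)^\circ$. Here $K$ is the stabilizer of $o=(0,1)\in\HH^{n+1}$, the group $N=\RR^n$ acts by translations, and $a_t$ is dilation by $e^{-t}$. Thus $ua_t\cdot o=(u,e^{-t})$, $\alpha=1$ and $h=n$. The Harish-Chandra function satisfies $\Xi(a_t)\ll(1+t)e^{-nt/2}$.

The $K$-invariant functions with Laplace spectrum in $[n^2/4,\infty)$ have matrix coefficients bounded by $\Xi$ times the product of their norms. By \cite[Theorems 1 and 2]{CHH} they generate a tempered representation, in which all $K$-finite vectors satisfy
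\[
|\langle\rho(g)f_1,f_2\rangle|\leq\big(\dim\langle Kf_1\rangle\dim\langle Kf_2\rangle\big)^{1/2}\,\Xi(g)\,\|f_1\|_2\|f_2\|_2.
\]
By \cite[Lemma 4]{Ed}, this representation has rate $n/2$. Below $n^2/4$ the Laplace spectrum consists of finitely many eigenvalues of finite multiplicity \cite{LP}. Since $\rho(\omega)$ is a function of the Laplacian composed with the projection onto $K$-invariant functions, it follows that
\begin{equation}\label{hypess}
\eta_\infty\geq n/2.
\end{equation}

An eigenfunction with eigenvalue $\eta'(n-\eta')$, where $0<\eta'<n/2$, generates a spherical complementary series representation. This has rate $\eta'$ (cf.\ \cite[Theorem 2.1]{Shalom}). Indeed, in the compact picture its matrix coefficients at $a_t$ are at most $\|v_1\|_\infty\|\mathcal Av_2\|_\infty$ times the spherical function, which is $O(e^{-\eta't})$. Here $\mathcal A$ is the standard intertwining operator. Its eigenvalues on spherical harmonics are comparable to a power of the degree, so both supremum norms are bounded by Sobolev norms.

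\section{Integral Formulas}\label{formulas}

\subsection{A Parametrix}

\begin{lem}\label{param}
There are finitely many functions $\phi_i\in C_c^m(Q)$ supported in $\Omega$, and elements $U_i$ of the enveloping algebra of $\fq$ of degree at most $m_1-m$, such that
\[
F(e)=\sum_i\int_Q\phi_i(q)(U_iF)(q)\,dq\qquad\forall F\in C^\infty(Q).
\]
\end{lem}

\begin{proof}
Choose coordinates centered at $e$ on an open subset of $\Omega$, and let $\Delta$ be the Euclidean Laplacian in these coordinates. Let $r$ be the least integer with $2r>m+\dim Q$. Then $2r\leq m+\dim G+1=m_1-m$.

The inverse Fourier transform $E$ of $(1+|\xi|^2)^{-r}$ is of class $C^m$. It satisfies $(1-\Delta)^rE=\delta_0$, and it is smooth away from $0$. Let $\zeta$ be a smooth cut-off in the chart which equals $1$ near $0$. Then $(1-\Delta)^r(\zeta E)=\delta_0+\zeta'$ with $\zeta'\in C_c^\infty$, that is,
\[
F(e)=\int\zeta E\cdot(1-\Delta)^rF-\int\zeta'F.
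\]
It remains to express $(1-\Delta)^r$ as a combination of left-invariant operators with smooth coefficients, and Lebesgue measure as a smooth multiple of $dq$.
\end{proof}

\subsection{Thickening without Error}
For $x=\Gamma g_0$ and a compactly supported function $\psi$ on $G$, put $\Pi_x\psi(\Gamma g)=\sum_{\gamma\in\Gamma}\psi(g_0^{-1}\gamma g)$. The map $\Pi_x$ preserves positivity, commutes with left-invariant differential operators, and satisfies $\int_XF\,\Pi_x\psi=\int_G\psi(g)F(xg)\,dg$.

Let $b\in A^-$, and let $\chi$ and $\phi$ be bounded Borel functions of compact support on $N$ and $Q$ respectively. Define $\psi$ to be zero outside $NQ$, and
\[
\psi(vq)=\det(\Ad_b|_\fn)\,\chi(bvb^{-1})\,\phi(q)\qquad(v\in N,\ q\in Q).
\]
We put $[\chi,\phi]_{x,b}=\Pi_{xb}\psi$. The substitution $u=bvb^{-1}$ gives
\begin{equation}\label{bracket}
\int_XF\cdot[\chi,\phi]_{x,b}=\int_N\int_Q\chi(u)\phi(q)F(xubq)\,dq\,du.
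\end{equation}
All our estimates are expressed through the quantity
\[
\cN_{x,b}(\chi)=\big\|\,[\,|\chi|,\mathbf 1_\Omega]_{x,b}\big\|_{L^2(X)},
\]
which is monotone in $|\chi|$. By \eqref{bracket}, the Cauchy--Schwarz inequality and Lemma \ref{L2lem},
\begin{equation}\label{NL2}
\cN_{x,b}(\chi)\ll\cY(x)\|\chi\|_{L^2(N)}
\end{equation}
whenever $\chi$ is supported in a fixed bounded set. For smooth $\chi$ we also define the function
\[
\nabla_b\chi=\sum_{|\bk|\leq m}\big|(\Ad_bX_\bk)\chi\big|.
\]

\begin{prop}\label{mainprop}
Let $a,b\in A^-$, $f\in V^\infty$ and $x\in X$. For $\chi\in C_c^\infty(N)$,
\begin{equation}\label{main1}
\left|\int_N\chi(u)f(xuba)\,du\right|\ll\Phi(a)\,\|f\|_{\cS^{m_1}}\,\cN_{x,b}(\nabla_b\chi).
\end{equation}
For every bounded Borel function $\chi$ of compact support,
\begin{equation}\label{main2}
\left|\int_N\chi(u)f(xuba)\,du\right|\ll\|f\|_{\cS^{m_1}}\,\cN_{x,b}(\chi).
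\end{equation}
\end{prop}

\begin{proof}
Put $f_i=(\Ad_{a^{-1}}U_i)f\in V^\infty$. Because $\Ad_{a^{-1}}$ is uniformly bounded on $\fq$, we have $\|f_i\|_{\cS^m}\ll\|f\|_{\cS^{m_1}}$. Lemma \ref{param}, applied to $q\mapsto f(yqa)$, gives
\[
f(ya)=\sum_i\int_Q\phi_i(q)f_i(yqa)\,dq\qquad\forall y\in X.
\]
We take $y=xub$, integrate against $\chi$, and use \eqref{bracket}. The result is the identity
\begin{equation}\label{identity}
\int_N\chi(u)f(xuba)\,du=\sum_i\int_Xf_i(ya)\,[\chi,\phi_i]_{x,b}(y)\,dy.
\end{equation}
The Cauchy--Schwarz inequality now gives \eqref{main2}.

For \eqref{main1} we differentiate $[\chi,\phi]_{x,b}$. Given $Z\in\fg$, write $\Ad_qZ=\sum_kc_k(q)X_k+Z'(q)$ with $Z'(q)\in\fq$. The functions $c_k$ and $Z'$ are smooth on $Q$, and they do not depend on $b$. Let $\widetilde Z$ be the vector field on $Q$ given by $\widetilde Z\phi(q)=\frac d{dr}\big|_{r=0}\phi(\exp(rZ'(q))q)$. Since $vq\exp(rZ)=v\exp(r\Ad_qZ)q$, the chain rule gives
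\[
Z[\chi,\phi]_{x,b}=\sum_k\big[(\Ad_bX_k)\chi,\,c_k\phi\big]_{x,b}+\big[\chi,\widetilde Z\phi\big]_{x,b}.
\]
Iterating, we find that every derivative of order at most $m$ of $[\chi,\phi_i]_{x,b}\in C_c^m(X)$ is bounded pointwise by a constant times $[\nabla_b\chi,\mathbf 1_\Omega]_{x,b}$. Hence $\|[\chi,\phi_i]_{x,b}\|_{\cS^m}\ll\cN_{x,b}(\nabla_b\chi)$. Now \eqref{main1} follows from \eqref{identity} and \eqref{coeff}.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{smoothsec}

\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume that $\chi\in C_c^\infty(B_0)$. Apply \eqref{main1} with $b=e$ and $a=\exp(-H)$, and then apply \eqref{NL2}.
\end{proof}

For the remaining upper bounds we record the elementary estimate
\begin{equation}\label{sum}
\sum_{0\leq j\leq t}(1+t-j)^\ell e^{-\eta(t-j)}e^{-sj}\ll R_s(t),
\end{equation}
in which $j$ runs over integers. The last term of the sum is comparable to $e^{-st}$.

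\begin{proof}[Proof of Theorem \ref{thm2}]
After enlarging $B_0$ we may assume that $\chi$ is smooth. Choose $\kappa\in C_c^\infty(\RR^d)$ of integral one whose moments of orders $1,\ldots,\lceil k\rceil$ vanish. Then for all $\xi\in\RR^d$ and $0\leq l\leq m$,
\begin{equation}\label{kappa}
|1-\widehat\kappa(\xi)|\ll|\xi|^k,\qquad|\xi|^l\,|\widehat\kappa(e^{-\alpha}\xi)-\widehat\kappa(\xi)|\ll|\xi|^k.
\end{equation}
For integers $j\geq0$, let $S_j\chi$ be the function with Fourier transform $\widehat\kappa(e^{-\alpha j}\xi)\widehat\chi(\xi)$, and put $\chi_j=S_{j+1}\chi-S_j\chi$. All these functions are supported in one bounded set. With $J=\lfloor t\rfloor$ we have
\begin{equation}\label{decomp}
\chi=S_0\chi+\sum_{0\leq j<J}\chi_j+(\chi-S_J\chi).
\end{equation}

The operator $\Ad_{a_j}X_\bk$ equals $X_\bk$ times a positive scalar that is at most $e^{-\alpha j|\bk|}$. Also, $X_\bk$ is a differential operator of order $|\bk|$ with smooth coefficients. So on bounded sets
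\[
\nabla_{a_j}\psi\ll\sum_{|\beta|\leq m}e^{-\alpha j|\beta|}|\partial^\beta\psi|
\]
for every smooth $\psi$. Plancherel's theorem and \eqref{kappa} now give
\[
\|\nabla_eS_0\chi\|_2\ll\|\chi\|_{H^k},\qquad\|\nabla_{a_j}\chi_j\|_2+\|\chi-S_j\chi\|_2\ll e^{-k\alpha j}\|\chi\|_{H^k}.
\]
We apply \eqref{main1} to $S_0\chi$ with $(b,a)=(e,a_t)$, and to $\chi_j$ with $(b,a)=(a_j,a_{t-j})$. We apply \eqref{main2} to the last term of \eqref{decomp} with $(b,a)=(a_J,a_{t-J})$. By \eqref{NL2}, the integral in the theorem is then
\[
\ll\|\chi\|_{H^k}\|f\|_{\cS^{m_1}}\cY(x)\Big(\Phi(a_t)+\sum_{0\leq j<J}\Phi(a_{t-j})e^{-k\alpha j}+e^{-k\alpha J}\Big),
\]
and \eqref{sum} completes the proof.
\end{proof}

\section{Sharp Cut-offs}\label{sharpsec}

\subsection{Non-divergence in $L^2$}
The bound \eqref{NL2} for $\cN_{x,a_t}(\mathbf 1_{\partial_tB})$ involves the square root of $|\partial_tB|$. The next proposition removes the square root, as far as the essential rate allows.

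\begin{prop}\label{nondiv}
Let $(E_t)_{t\geq0}$ be a decreasing family of Borel subsets of $B_0D$ such that $E_tD_t\subset E_{t-c_0}$ for $t\geq c_0$. Suppose that $|E_t|\leq Le^{-st}$ for all $t\geq0$, where $s\geq0$. If $0<\sigma<\eta_\infty$, then for all $t\geq0$ and $x\in X$,
\[
\cN_{x,a_t}(\mathbf 1_{E_t})\ll e^{-\sigma t}\cY(x)+Le^{-\min(s,\sigma)t}.
\]
\end{prop}

\begin{proof}
After increasing $\sigma$ slightly, we may assume that $\sigma\neq s$. Put $\nu_t=[\mathbf 1_{E_t},\mathbf 1_\Omega]_{x,a_t}$. This is a non-negative function with $\|\nu_t\|_1=|\Omega||E_t|$, and we must bound $\|\nu_t\|_2$.

Let $C=\Omega'^{-1}D\Omega$, and fix a bi-$K$-invariant $\omega\in C_c^\infty(G)$ with $\omega\geq(|D||\Omega|)^{-1}\mathbf 1_C$. We claim that for $t\geq0$, $\tau\geq c_0$ and every Borel function $F\geq0$,
\begin{equation}\label{step}
\int_XF\,\nu_{t+\tau}\leq\int_X\big(\rho(a_\tau)\rho(\omega)F\big)\,\nu_t.
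\end{equation}
To see this, let $v\in D$ and $v'=a_{t+\tau}va_{t+\tau}^{-1}$. Then $E_{t+\tau}v'^{-1}\subset E_{t+\tau}D_{t+\tau}\subset E_t$. Replacing $u$ by $uv'$ in \eqref{bracket} therefore gives
\[
\int_XF\,\nu_{t+\tau}\leq\int_{E_t}\int_\Omega F(xua_{t+\tau}vq)\,dq\,du.
\]
Averaging over $v\in D$, we get
\[
\int_XF\,\nu_{t+\tau}\leq\frac1{|D|}\int_{E_t}\int_{D\Omega}F(xua_ta_\tau g)\,dg\,du.
\]
For $p\in\Omega$, replace $g$ by $(a_\tau^{-1}pa_\tau)g$. By \eqref{omega}, the inner integral is at most $\int_CF(xua_tpa_\tau g)\,dg$. Averaging over $p\in\Omega$ proves \eqref{step}.

Put $T=\tau+c_0$ and $S=\rho(a_{c_0})\rho(\omega)\rho(a_\tau)\rho(\omega)$. Two applications of \eqref{step} give $\int F\nu_{t+T}\leq\int(SF)\nu_t$ for all $F\geq0$. In other words,
\[
0\leq\nu_{t+T}\leq S^*\nu_t\qquad\text{almost everywhere.}
\]
Since $\sigma<\eta_\infty$, we can fix $\tau$ so large that $S^*$ is at distance less than $e^{-\sigma T}$ from the compact operators. Finite-rank operators are dense in the compact ones, and bounded functions are dense in $L^2(X)$. Hence
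\[
S^*=S'+\sum_i\langle\,\cdot\,,e_i\rangle e_i',
\]
where $\|S'\|\leq e^{-\sigma T}$, the sum is finite, $e_i\in L^2\cap L^\infty$ and $e_i'\in L^2$. As $|\langle\nu_t,e_i\rangle|\leq\|e_i\|_\infty\|\nu_t\|_1$, we obtain
\[
\|\nu_{t+T}\|_2\leq e^{-\sigma T}\|\nu_t\|_2+O(Le^{-st})\qquad\forall t\geq0.
\]
For $0\leq t_0<T$ we have $\|\nu_{t_0}\|_2\ll\cY(x)$ by \eqref{NL2}. Iterating the last inequality gives
\[
\|\nu_{t_0+lT}\|_2\ll e^{-\sigma lT}\cY(x)+L\sum_{i=0}^{l-1}e^{-\sigma(l-1-i)T}e^{-siT}.
\]
Since $\sigma\neq s$, the sum is $O(e^{-\min(s,\sigma)lT})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
We now smooth by convolution on the group $N$. Fix $\kappa\in C_c^\infty(D)$ with $\kappa\geq0$ and $\int\kappa=1$. For a function $\psi$ on $N$ write $\psi^{(j)}(u)=e^{hj}\psi(a_j^{-1}ua_j)$, and put
\[
\beta_j(u)=\int_B\kappa^{(j)}(v^{-1}u)\,dv.
\]
Differentiating under the integral sign gives
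\[
(\Ad_{a_j}X_\bk)\beta_j(u)=\int_B(X_\bk\kappa)^{(j)}(v^{-1}u)\,dv.
\]
This is bounded by $\|X_\bk\kappa\|_1$, and only $v\in uD_j$ contribute to it. So if $u\notin\partial_jB$, it equals $\mathbf 1_B(u)\int_NX_\bk\kappa$, which is $\mathbf 1_B(u)$ when $|\bk|=0$ and zero otherwise. Furthermore, $\partial_{j+1}B\subset\partial_jB$, and $\Ad_{a_j}X_\bk$ differs from $\Ad_{a_{j+1}}X_\bk$ by a scalar factor that does not depend on $j$. We conclude that
\[
\nabla_{a_j}\beta_j\ll\mathbf 1_{BD_j},\qquad\nabla_{a_j}(\beta_{j+1}-\beta_j)\ll\mathbf 1_{\partial_jB},\qquad|\mathbf 1_B-\beta_j|\leq\mathbf 1_{\partial_jB}.
\]

Put $n(j)=\cN_{x,a_j}(\mathbf 1_{\partial_jB})$ and $n^+(j)=\cN_{x,a_j}(\mathbf 1_{BD_j})$. Let $J=\lfloor t\rfloor$, and let $j_0$ be an integer with $0\leq j_0\leq J$. We write
\[
\mathbf 1_B=\beta_{j_0}+\sum_{j_0\leq j<J}(\beta_{j+1}-\beta_j)+(\mathbf 1_B-\beta_J),
\]
and apply Proposition \ref{mainprop} to the three kinds of terms with $b=a_{j_0}$, $b=a_j$ and $b=a_J$ respectively. This gives
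\begin{equation}\label{multi}
\left|\int_Bf(xua_t)\,du\right|\ll\|f\|_{\cS^{m_1}}\Big(\Phi(a_{t-j_0})n^+(j_0)+\sum_{j_0\leq j<J}\Phi(a_{t-j})n(j)+n(J)\Big).
\end{equation}
By \eqref{nest}, Proposition \ref{nondiv} applies to $E_t=\partial_tB$. It also applies to $E_t=BD_t$, with $0$ in place of $s$. So for $0<\sigma<\eta_\infty$,
\begin{equation}\label{nbounds}
n(j)\ll e^{-\sigma j}\cY(x)+Le^{-\min(s,\sigma)j},\qquad n^+(j)\ll e^{-\sigma j}\cY(x)+1.
\end{equation}

To prove i), take $j_0=0$. By \eqref{NL2} we have $n^+(0)\ll\cY(x)$. We also have $n(j)\ll L\cY(x)e^{-\sigma j}$. This follows from \eqref{NL2} if $\sigma\leq s/2$, and from \eqref{nbounds} if $\sigma<\eta_\infty$. Now insert these bounds in \eqref{multi} and use \eqref{sum}.

To prove ii), take $j_0=\lfloor t_x\rfloor$, so that $\cY(x)\ll e^{\sigma j_0}$. By \eqref{nbounds} we have $n^+(j_0)\ll1$, and $n(j)\ll Le^{-\min(s,\sigma)(j-j_0)}$ for $j\geq j_0$. By \eqref{sum}, the bracket in \eqref{multi} is then $\ll LR_{\min(s,\sigma)}(t-j_0)\ll LR_{\min(s,\sigma)}(t-t_x)$. \qed

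\subsection{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary \ref{corlip}]
Apply Theorem \ref{thm3} i) to $f-\int_Xf$, with $s=\alpha$. By Lemma \ref{esslem}, $\eta_\infty\geq\eta$. If $\eta>\alpha$, take $\sigma=\alpha$. If $\eta\leq\alpha$, we can always take $\sigma=\eta-\epsilon$ with $\epsilon$ small. If in addition $\eta\leq\alpha/2$ or $\eta<\eta_\infty$, we can take $\sigma=\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corsod}]
Let $V$ be the subrepresentation generated by the $K$-invariant functions in $L^2(X)_0$. By Section \ref{decaysec}, it is the sum of a tempered representation and finitely many complementary series, and $\eta$ is a rate for $V$. The function $f_0=f-\int_Xf$ is bounded and lies in $V^\infty$.

By subdividing $B$, we may assume that every $\delta_i$ lies in $[\delta,2\delta]$. Then $B=w+\delta B'$, where $w\in\RR^n$ and $B'=\{\sum u_iw_i:0\leq u_i\leq\delta_i/\delta\}$. The boxes $B'$ lie in a fixed bounded set, have measure $\gg1$, and are $(1,L)$-regular with a fixed $L$. Define $r,t\geq0$ by $e^{-r}=\delta$ and $e^{-t}=y/\delta$, and put $x=\Gamma wa_r$. Then
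\[
I:=\frac1{|B|}\int_Bf_0(u,y)\,du=\frac1{|B'|}\int_{B'}f_0(xua_t)\,du.
\]
The orbit $\Gamma N\subset X$ is compact, so Lemma \ref{L2lem} gives $\cY(x)\ll\delta^{-n/2}$.

Let $0<\sigma<n/2$ and $\theta=\min(1,\sigma,\eta)$. By \eqref{hypess} and Theorem \ref{thm3} ii), we have $|I|\ll(1+t)^{\ell+1}e^{-\theta(t-t_x)}$ for $t\geq t_x$. For $t<t_x$ the same bound holds because $f_0$ is bounded. Since $e^{t_x}\ll\delta^{-n/(2\sigma)}$, we obtain
\[
|I|\ll(1+|\log y|)^{\ell+1}\Big(\frac y{\delta^2}\,\delta^{1-n/(2\sigma)}\Big)^\theta.
\]
As $\sigma\to n/2$ we have $\theta\to\min(1,\eta)$, because $\eta\leq n/2$. Both $\delta$ and $y/\delta^2$ lie in $[y,1]$, so the corollary follows on taking $\sigma$ close enough to $n/2$.
\end{proof}

\section{Lower Bounds}\label{lowersec}

\subsection{Optimality of Theorem \ref{thm1}}\label{conversesec}
Fix $\chi_0\in C_c^\infty(B_0)$ with $\chi_0\geq0$ and $\int\chi_0=1$. For $\Psi\in C_c^\infty(X)$ we have
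\[
\int_Xf(xa)\Psi(x)\,dx=\int_X\int_N\chi_0(u)\Psi(xu)f(xua)\,du\,dx,
\]
and only $x$ in a compact set contribute. So if Theorem \ref{thm1} holds with some function $\Phi'$ in place of $\Phi$, then these matrix coefficients are $O_\Psi(\Phi'(a)\|f\|_{\cS^{m_1}})$. In this sense horospheres cannot equidistribute faster than the flow mixes.

For a non-uniform lattice and $V=L^2(X)_0$, the power of $\cY$ cannot be lowered, even at $H=0$. Let $x=\Gamma g_0$. We have $\cY(x)^2\leq\sup\Pi_x\mathbf 1_\cB\leq\#(\Gamma\cap g_0\cB^2g_0^{-1})$. Fix $\psi\in C_c^\infty(G)$ with $\psi\geq\mathbf 1_{\cB^2B_0}$, and put $f=\Pi_x\psi-\int_G\psi$. Then $\|f\|_{\cS^{m_1}}\ll\cY(x)$ by \eqref{height} and duality, while $\int\chi_0(u)f(xu)\,du\geq\cY(x)^2-\int_G\psi$.

\subsection{Proof of Theorem \ref{thm4} i)}
We use two known facts. First, in every dimension $n+1$ there is a closed orientable hyperbolic manifold $\Gamma\backslash\HH^{n+1}$ that contains a closed, connected, embedded, orientable, totally geodesic hypersurface $\Sigma$ \cite{Millson}. Second, in a closed hyperbolic manifold the projections of the spheres about a given point equidistribute as the radius tends to infinity \cite{EM}.

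After conjugating $\Gamma$, we may assume that the hemisphere $\widetilde\Sigma=\{|u|^2+y^2=1\}$ covers $\Sigma$. Its outward unit normal descends to a normal field $\mathbf n$ on $\Sigma$. Let $\Lambda(\varphi)$ be the mean value of the normal derivative $\partial_{\mathbf n}\varphi$ over $\Sigma$. Then $\Lambda$ is a non-zero distribution supported on $\Sigma$, so it is not a finite linear combination of Laplace eigenfunctions. Hence there is an eigenfunction $\varphi$ with $\Lambda(\varphi)\neq0$ whose eigenvalue is $\lambda=n^2/4+r^2$ with $r>0$. Put $f(\Gamma g)=\varphi(g\cdot o)$. By Section \ref{decaysec}, the representation $V$ generated by $f$ has rate $n/2$.

Let $I(t)=\int_D\varphi(u,y)\,du$, where $y=e^{-t}$. We integrate the equation
\[
\big(y^2\Delta_u+(y\partial_y)^2-ny\partial_y+\lambda\big)\varphi=0
\]
over $D$ and apply the divergence theorem. This gives
\[
I''+nI'+\lambda I=-e^{-t}b(t),\qquad b(t)=\int_{S^{n-1}}y\,\theta\cdot\operatorname{grad}_u\varphi(\theta,y)\,d\theta.
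\]
The integrand is the derivative of $\varphi$ along the hyperbolic unit vector $(y\theta,0)$ at the point $(\theta,y)$. We compare it with the unit normal to $\widetilde\Sigma$ at $z_\theta=(\sqrt{1-y^2}\,\theta,y)$, which is the vector $yz_\theta$. The isometry $z\mapsto(z-(\theta,0))/y$ takes the first vector to $(\theta,0)$, based at $o$. It takes the second to $(\sqrt{1-y^2}\,\theta,y)$, based within $O(y)$ of $o$. The covariant derivatives of $\varphi$ are bounded, so
\[
b(t)=\int_{S^{n-1}}\partial_{\mathbf n}\varphi(z_\theta)\,d\theta+O(y).
\]
The points $z_\theta$ form a sphere about $o$ in $\widetilde\Sigma\cong\HH^n$, whose radius tends to infinity with $t$. These spheres equidistribute in $\Sigma$, and therefore $b(t)\to b_\infty=\operatorname{vol}(S^{n-1})\Lambda(\varphi)\neq0$.

The function $J(t)=e^tI(t)$ satisfies
\[
J''+(n-2)J'+(\lambda+1-n)J=-b(t).
\]
The characteristic roots are $1-n/2\pm ir$, and they have negative real part because $n\geq3$. By variation of constants, $J(t)\to-b_\infty/(\lambda+1-n)\neq0$. \qed

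\subsection{Proof of Theorem \ref{thm4} ii) and iii)}
After multiplying $f$ by a constant, we can find a non-empty open set $O\subset X$ and $c\geq0$ such that $\Re f\geq1$ on $OD_c$. Fix a non-zero $\vartheta\in C_c^\infty(O)$ with $0\leq\vartheta\leq1$. We shall use the convergence of \eqref{avg} with $\vartheta$ in place of $f$.

\smallskip
\emph{Part ii).} For large $t$, the set $\mathcal G=\{u\in D:xua_t\in O\}$ has measure $\gg1$. Put $r=st/h$, so that $r\leq t$ and $|D_r|=|D|e^{-st}$. We have $\int_N|\mathcal G\cap wD_r|\,dw=|\mathcal G||D_r|$, and the integrand vanishes outside $DD$. So $|\mathcal G\cap wD_r|\gg e^{-st}$ for some $w\in DD$.

Choose a maximal family of points $u_i\in\mathcal G\cap wD_r$ for which the sets $u_iD_{t+c}$ are disjoint, and let $B\subset DD$ be the union of these sets. By maximality, the sets $u_iD_{t+c-c_0}$ cover $\mathcal G\cap wD_r$. Also $B\subset wD_{r-c_0}$. Hence $|B|\asymp e^{-st}$. For $u\in B$ we have $xua_t\in OD_c$, so
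\[
\Re\int_Bf(xua_t)\,du\geq|B|\gg e^{-st}.
\]

It remains to check regularity. For $0\leq\tau\leq t$ we have $\partial_\tau B\subset wD_{r-c_0}D_\tau$, and this set has measure $\ll e^{-h\min(r,\tau)}\leq e^{-s\tau}$. For $\tau\geq t$ we have $\partial_\tau B\subset\bigcup_iu_i\,\partial_\tau D_{t+c}$. Since $D_c$ is a Lipschitz domain,
\[
|\partial_\tau D_{t+c}|=e^{-ht}|\partial_{\tau-t}D_c|\ll|D_{t+c}|\,e^{-\alpha(\tau-t)}.
\]
Thus $|\partial_\tau B|\ll|B|e^{-\alpha(\tau-t)}\ll e^{-s\tau}$. All the constants are independent of $t$, which proves ii).

\smallskip
\emph{Part iii).} Here $N$ is abelian, and $D_t$ is the Euclidean ball of radius $e^{-\alpha t}$. The derivatives of order $l$ of $u\mapsto\vartheta(xua_t)$ are $O_l(e^{l\alpha t})$. Put $\chi(u)=\chi_0(u)\vartheta(xua_t)$, where $\chi_0\in C_c^\infty(D)$ is non-negative and non-zero. Then $\|\chi\|_{H^k}\ll e^{k\alpha t}$ for integers $k\geq0$, and hence for all $k>0$ by interpolation. On the other hand, the real part of \eqref{avg} is at least $\int\chi\gg1$ for large $t$. This proves the first assertion.

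For the second, let $\mathcal U$ be any open neighbourhood of the constant $1$ in $C^k(S^{d-1},\RR)$ whose elements take values in $(\frac12,2)$. For $\phi\in\mathcal U$ put
\[
B_\phi=\{r\theta:\theta\in S^{d-1},\ 0\leq r<\phi(\theta)\},\qquad I(\phi,t)=\int_{B_\phi}f(xua_t)\,du.
\]
Suppose that $I(\phi,t)=O_\phi(t^{-1}e^{-k\alpha t})$ for every $\phi\in\mathcal U$. The function $I(\phi,t)$ is continuous in $\phi$. By Baire's theorem there is a ball in $\mathcal U$, with center $\phi_0$ and radius $2\delta$ say, on which this bound holds for all $t\geq1$ with a single constant.

For $|\tau|<\delta$ put
\[
\phi_\tau=\phi_0+\tau,\qquad\psi_\tau(\theta)=\delta'e^{-k\alpha t}\,\vartheta\big(x\exp(\phi_\tau(\theta)\theta)a_t\big).
\]
Then $\|\psi_\tau\|_{C^k}\ll\delta'$, uniformly in $t$ and $\tau$. Fix $0<\delta'<e^{-\alpha c}$ so small that $\|\psi_\tau\|_{C^k}<\delta$. If $u\in B_{\phi_\tau+\psi_\tau}\setminus B_{\phi_\tau}$, then $u$ lies within $\delta'e^{-\alpha t}$ of a point $\phi_\tau(\theta)\theta$ with $\psi_\tau(\theta)>0$, and so $xua_t\in OD_c$. Therefore
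\[
t^{-1}e^{-k\alpha t}\gg\Re\big(I(\phi_\tau+\psi_\tau,t)-I(\phi_\tau,t)\big)\gg\int_{S^{d-1}}\psi_\tau(\theta)\,d\theta.
\]
Integrating over $|\tau|<\delta$ gives $\int_E\vartheta(xua_t)\,du\ll t^{-1}$, where $E$ is the shell $\{r\theta:|r-\phi_0(\theta)|<\delta\}$. But this integral tends to $|E|\int_X\vartheta>0$, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{AB} A. Adam and V. Baladi, \emph{Horocycle averages on closed manifolds and transfer operators}, Tunis. J. Math. 4 (2022).

\bibitem{BS} A. Bufetov and B. Solomyak, \emph{Limit theorems for self-similar tilings}, Comm. Math. Phys. 319 (2013).

\bibitem{Burger} M. Burger, \emph{Horocycle flow on geometrically finite surfaces}, Duke Math. J. 61 (1990).

\bibitem{CHH} M. Cowling, U. Haagerup and R. Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. 387 (1988).

\bibitem{DS} Z. Deng and Y. Sun, \emph{Asymptotic expansion for expanding spherical averages in real rank one}, arXiv:2601.21954.

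\bibitem{DM} J. Dixmier and P. Malliavin, \emph{Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables}, Bull. Sci. Math. 102 (1978).

\bibitem{EdC} S. C. Edwards, \emph{On the rate of equidistribution of expanding horospheres in finite-volume quotients of $\SL(2,\mathbb C)$}, J. Mod. Dyn. 11 (2017); arXiv:1512.02373.

\bibitem{Ed} S. C. Edwards, \emph{On the rate of equidistribution of expanding translates of horospheres in $\Gamma\backslash G$}, Comment. Math. Helv. 96 (2021), 275--337. Statements and numbering are quoted from arXiv:1701.04977.

\bibitem{EMM} A. Eskin, G. Margulis and S. Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. 147 (1998).

\bibitem{EM} A. Eskin and C. McMullen, \emph{Mixing, counting, and equidistribution in Lie groups}, Duke Math. J. 71 (1993).

\bibitem{FF} L. Flaminio and G. Forni, \emph{Invariant distributions and time averages for horocycle flows}, Duke Math. J. 119 (2003).

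\bibitem{GL} S. Gou\"ezel and C. Liverani, \emph{Banach spaces adapted to Anosov systems}, Ergodic Theory Dynam. Systems 26 (2006).

\bibitem{KM} D. Kleinbock and G. Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser. 2, 171 (1996).

\bibitem{Knapp} A. W. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{LP} P. Lax and R. Phillips, \emph{The asymptotic distribution of lattice points in Euclidean and non-Euclidean spaces}, J. Funct. Anal. 46 (1982).

\bibitem{Lutsko} C. Lutsko, \emph{An abstract spectral approach to horospherical equidistribution}, arXiv:2211.01900.

\bibitem{Millson} J. Millson, \emph{On the first Betti number of a constant negatively curved manifold}, Ann. of Math. 104 (1976).

\bibitem{Oh} H. Oh, \emph{Uniform pointwise bounds for matrix coefficients of unitary representations and applications to Kazhdan constants}, Duke Math. J. 113 (2002).

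\bibitem{Sarnak} P. Sarnak, \emph{Asymptotic behavior of periodic orbits of the horocycle flow and Eisenstein series}, Comm. Pure Appl. Math. 34 (1981).

\bibitem{ST} S. Schmieding and R. Trevi\~no, \emph{Self affine Delone sets and deviation phenomena}, arXiv:1511.07557.

\bibitem{Shalom} Y. Shalom, \emph{Rigidity, unitary representations of semisimple groups, and fundamental groups of manifolds with rank one transformation group}, Ann. of Math. 152 (2000).

\bibitem{Sod} A. S\"odergren, \emph{On the uniform equidistribution of closed horospheres in hyperbolic manifolds}, Proc. Lond. Math. Soc. 105 (2012); arXiv:1103.3444.

\bibitem{Strom} A. Str\"ombergsson, \emph{On the deviation of ergodic averages for horocycle flows}, J. Mod. Dyn. 7 (2013).

\end{thebibliography}
\end{document}
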